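\documentstyle[aps]{revtex}
\begin{document}
\title{Asymmetric Quantum Cloning Machines of a $d$-level System\\ with Any Number of Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $N$ to $M$ cloning problem for a $d$-level system when the copies may have unequal fidelities. The optimal unitary transformation is determined by $M$ bilinear equations, and the optimal trade-off can be computed in polynomial time. A closed formula gives, to within one, the number of inputs needed for any prescribed fidelities.
\end{abstract}

An unknown quantum state cannot be duplicated \cite{WZ}, so the information in $N$ identical systems has to be shared among $M>N$ imperfect copies. The best way of sharing it equally was found by Bu\v{z}ek and Hillery \cite{BH} and Gisin and Massar \cite{GM} for qubits, and by Werner and Keyl \cite{W} for $d$ levels. Fan, Matsumoto and Wadati \cite{FMW} gave the corresponding unitary transformation for all $N$, $M$ and $d$. They also observed that one copy can be improved only at the expense of the others.

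This trade-off has been determined only in special cases. After work on two or three copies and on two groups of copies \cite{C,IAG}, it was found for $N=1$ \cite{KRK,NPR} and for $N=M-1$ \cite{KRK,K}. For general $N$ the closest result is that of Kay \cite{K}, who reduced the problem to quadratic constraints on ${M\choose N}$ amplitudes. He argued, in a setting which also includes joint fidelities of several copies, that neither a similar solution nor an efficient algorithm should be expected for $2\le N\le M-2$. For $d=2$ the problem is a bipartite Heisenberg antiferromagnet, to which recent quantum \cite{BGLW,RT} and randomized \cite{CL} algorithms apply, with running times polynomial in the inverse error. Recent results on the number of inputs needed for cloning \cite{JSO} concern the global fidelity and hold up to constant factors. In this paper we solve the problem for single-copy fidelities and all $N$, $M$ and $d$. The machine of Ref.~\cite{FMW} is the case of equal weights.

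Let $d\ge2$ and $1\le N<M$, and put
\[
K=M-N,\qquad \delta=d-1,\qquad \kappa=N+\delta .
\]
A channel acting on $|\Psi\rangle^{\otimes N}$ has fidelities $F_i=\langle\Psi|\rho_i^{out}|\Psi\rangle$, $i=1,\dots,M$, averaged over $\Psi$. Twirling makes them independent of $\Psi$, so the worst-case problem is the same. We call $F\in[0,1]^M$ achievable if some channel reaches at least $F_i$ for every $i$. For weights $a_i>0$, let ${\cal E}(a)$ be the minimum of $\sum_ia_i(1-F_i)$ over all channels. The achievable set is closed and convex. Hence $F$ is achievable if and only if $\sum_ia_i(1-F_i)\ge{\cal E}(a)$ for all $a$.

As in Ref.~\cite{FMW}, $|{\bf n}\rangle$ is the normalized symmetric state with occupation numbers ${\bf n}$, $R$ is the blank state, and the $R_{\bf j}$ are orthonormal states of the machine. We consider the transformation
\begin{equation}
U|{\bf n}\rangle\otimes R={\cal N}\sum_{|T|=K}\beta_T\sum_{|{\bf j}|=K}|{\bf n}\rangle_{T^c}|{\bf j}\rangle_T\otimes R_{\bf j},
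\label{machine}
\end{equation}
where $T$ runs over sets of $K$ outputs and ${\cal N}$ is a normalization. This form is due to Kay \cite{K}, and the problem is to find the $\beta_T$. Our results are the following.

{\bf (A)} Let $e_s(a)$ be the elementary symmetric polynomials and $p_0=q_0=1$. The equations
\begin{equation}
\sum_{k+l=s}(\kappa+k-l)\,p_kq_l=\kappa\,e_s(a),\qquad s=1,\dots,M,
\label{system}
\end{equation}
for $p_1,\dots,p_K,q_1,\dots,q_N$ have finitely many solutions, all with real $p_1$. Exactly one has the smallest $p_1$. For this solution the optimum and the optimal fidelities are
\begin{equation}
{\cal E}(a)=p_1,\qquad F_i=1-\partial p_1/\partial a_i .
\label{value}
\end{equation}
Let $u_1,\dots,u_K$ be the roots of $P(z)=\sum_k(-1)^kp_kz^{K-k}$. Then (\ref{machine}) is optimal with
\begin{equation}
\beta_T=\sum_{\sigma}\prod_{\alpha=1}^K\frac1{a_{\sigma(\alpha)}-u_\alpha},
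\label{beta}
\end{equation}
where $\sigma$ runs over the bijections from $\{1,\dots,K\}$ to $T$. Formula (\ref{beta}) applies outside a set of weights of measure zero, and on that set one takes the limit of the normalized amplitudes.

{\bf (B)} With $(x)_+=\max(x,0)$, define
\begin{equation}
\nu(F)=\min_{\lambda\ge0}\Big\{(d-1)\lambda^2+\sum_{i=1}^M\big(\sqrt{F_i}-\lambda\sqrt{1-F_i}\big)_+^2\Big\}.
\label{nu}
\end{equation}
If $\nu(F)\le N$, then $F$ is achievable, and so are the larger fidelities $F_i+(1-F_i)/(N+d)$. If $\nu(F)>N+1$, then $F$ is not achievable. Thus for $F\neq0$ the least number of inputs that suffices is $\lceil\nu\rceil$ or $\lceil\nu\rceil-1$.

{\bf (C)} A deterministic algorithm computes ${\cal E}(a)$ to within $\epsilon$ in time polynomial in $M$, $\log d$, $\log(1/\epsilon)$ and the bit length of $a$. Within the same kind of bound one can decide whether a given $F$ is achievable, with either answer allowed within distance $\epsilon$ of the boundary.

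The first case left open in Ref.~\cite{K}, the $2$ to $4$ cloning of qubits, serves as an illustration. Equations (\ref{system}) become
\[
4p_1+2q_1=3e_1,\qquad 5p_2+3p_1q_1+q_2=3e_2,\qquad 4p_2q_1+2p_1q_2=3e_3,\qquad p_2q_2=e_4 .
\]
For $a_i=1$ the relevant solution is $p=(\frac12,\frac1{10})$, $q=(5,10)$, which gives the value $F_i=7/8$ of Ref.~\cite{GM}. To illustrate (B), note that when no bracket in (\ref{nu}) is negative at the minimum,
\[
\nu(F)=\sum_iF_i-\frac{\big(\sum_i\sqrt{F_i(1-F_i)}\big)^2}{M+d-1-\sum_iF_i}.
\]
Ten qubit copies of fidelity $0.99$ together with ninety of fidelity $0.9$ have $\nu\approx13.3$. They can be made from $14$ inputs but not from $12$.

We turn to the proofs for general $d$. Place a hard-core boson $b_i$, with $\hat n_i=b_i^\dagger b_i$, on each output, and let $|T\rangle$ be the state in which the set $T$ is occupied. Define
\[
D=\sum_ia_i\hat n_i,\qquad B=\sum_i\sqrt{a_i}\,b_i,\qquad S=B^\dagger B-D,\qquad H=\kappa D-S .
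\]
The operator $S$ moves a particle from $j$ to $i\ne j$ with amplitude $\sqrt{a_ia_j}$. The inequality $2|xy|\le x^2+y^2$ gives
\begin{equation}
\pm S\le(M-k)D\quad\mbox{on the $k$-particle sector.}
\label{SD}
\end{equation}
By the Perron--Frobenius theorem, the lowest eigenvalue $E$ of $H$ in the $K$-particle sector is simple and has a positive eigenvector $\phi_T$. We claim that
\begin{equation}
{\cal E}(a)=\frac E{\kappa+1},\quad\mbox{attained by (\ref{machine}) with }\ \beta_T=\phi_T\prod_{j\in T}a_j^{-1/2}.
\label{reduce}
\end{equation}
This is a form of Kay's reduction, and we include a short proof.

A Kraus operator $L$ defines a vector-valued polynomial $f(\psi)=L\psi^{\otimes N}$ of degree $N$ on ${\bf C}^d$. In the Gaussian inner product, monomials are orthogonal and $\partial_c$ is adjoint to $\psi_c$. Separating the radial integral, we get
\[
F_i=\frac{\sum_L\langle f,(1+\Lambda_i)f\rangle}{(\kappa+1)\sum_L\langle f,f\rangle},\qquad \Lambda_i=\sum_{b,c}\psi_b\partial_c\,(|b\rangle\langle c|)_i .
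\]
Let $f_T$ have a fixed vector $\xi$ in the slots $T$ and $\psi$ in the other slots. Then $\Lambda_if_T=\kappa f_T$ for $i\notin T$, and $\Lambda_jf_T=\sum_{i\notin T}f_{T-j+i}$ for $j\in T$. Hence, for every $\xi$, the vector $f=\sum_T\beta_Tf_T$ is an eigenvector of $\Lambda=\sum_i a_i\Lambda_i$ with eigenvalue $\kappa\sum_ia_i-E$.

This is the largest eigenvalue. Indeed, $\Lambda$ commutes with $U(d)$ and has nonnegative entries in the basis of monomials times product basis states. The $U(d)$ weight of such a basis vector is its output occupation vector minus its exponent vector, and its entries sum to $K$. In any $U(d)$ representation, a weight of minimal length has entries differing by at most one, by the $su(2)$ string property. So the top eigenspace contains a vector of nonnegative weight. For $\xi=(1,\dots,1)$, the vector $f$ has a positive coefficient on every basis vector of nonnegative weight. Its eigenvalue is therefore the largest in each such weight space, and ${\cal E}\ge E/(\kappa+1)$.

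The Kraus operators of (\ref{machine}) are linear combinations of these eigenvectors, so equality holds. The map (\ref{machine}) is covariant when the $R_{\bf j}$ carry the conjugate symmetric representation. By Schur's lemma it is an isometry for a suitable ${\cal N}$. This proves (\ref{reduce}).

The operator $H$ is the $p+ip$ pairing Hamiltonian, a Richardson--Gaudin model whose Bethe ansatz is known \cite{ILSZ}. We use the Wronskian form of the Bethe equations, as in Ref.~\cite{MTV}, and prove the completeness that (A) requires. For the moment, treat $\tau=1/\kappa$ as a complex parameter within distance $1/(2M^2)$ of the interval $[0,1/(N+1)]$, with $\delta=\kappa-N$. Divide (\ref{system}) by $\kappa$ and write it as $\Phi_\tau(v)=e$, where $v=(p,q)$. Its coefficients $1+\tau(k-l)$ have modulus between $1/(2M)$ and $2M$. For any complex $e$, every solution obeys
\begin{equation}
\|v\|\le2^{{\rm poly}(M)}(1+\|e\|).
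\label{proper}
\end{equation}
To see this, choose $r\ge1$ so that the nonzero numbers $|p_k|r^k$ differ pairwise by a factor of at least $8M^3$, and likewise the $|q_l|r^l$. Each of at most $M^2$ pairs excludes an interval of $\log r$ of length at most $2\log(8M^3)$, so we can take $r\le2^{{\rm poly}(M)}$. If $k$ and $l$ label the two largest numbers, the term $p_kq_l$ dominates equation $s=k+l$, and $|p_kq_l|\le4M|e_{k+l}|$, where $e_0=1$. Both largest numbers are at least $1$, and (\ref{proper}) follows.

The holomorphic map $(\tau,v)\mapsto(\tau,\Phi_\tau(v))$ is therefore proper, and the number of solutions, counted with multiplicity, is constant. With $Q(z)=\sum_l(-1)^lq_lz^{N-l}$ and $W(z)=\prod_i(z-a_i)$, the system reads
\begin{equation}
(K+\delta)PQ+z(PQ'-P'Q)=\kappa W .
\label{wr}
\end{equation}
At $\tau=0$ it is $PQ=W$, which has ${M\choose K}$ simple solutions for distinct $a_i$. This is then the number of solutions in general.

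Put $A(u)=\sum_j\sqrt{a_j}\,b_j^\dagger/(a_j-u)$. One has
\[
[D,A(u)]=uA(u)+B^\dagger,\quad [B,A(u)]=\sum_j\frac{a_j(1-2\hat n_j)}{a_j-u},\quad
[[B,A(u)],A(u')]=-2\frac{uA(u)-u'A(u')}{u-u'} .
\]
Since $H=(\kappa+1)D-B^\dagger B$, the vector $\prod_\alpha A(u_\alpha)|\emptyset\rangle$ is zero or an eigenvector with eigenvalue $(\kappa+1)\sum_\alpha u_\alpha=(\kappa+1)p_1$, provided that
\begin{equation}
\kappa+1-\sum_j\frac{a_j}{a_j-u_\alpha}+\sum_{\gamma\ne\alpha}\frac{2u_\gamma}{u_\gamma-u_\alpha}=0\quad\mbox{for all }\alpha .
\label{bethe}
\end{equation}
Suppose that $P$ solves (\ref{wr}) and no $P(a_i)$ vanishes. At a root $u$ of $P$ we have $\kappa W=-uP'Q\ne0$, so the root is simple. Differentiating (\ref{wr}) gives $uW'/W=1-K-\delta+uP''/P'$ at that root, which is (\ref{bethe}).

Now take positive weights with distinct subset sums, and small $\tau>0$. Each solution has $P$ close to $\prod_{j\in T}(z-a_j)$ for one set $T$. Then $uP'Q\ne0$ at the roots of $P$, so no $P(a_i)$ vanishes. The $T$ component of the Bethe vector is nonzero, since one term of (\ref{beta}) dominates as $\tau\to0$. The ${M\choose K}$ eigenvalues obtained in this way are distinct. Hence, on the $K$-particle sector,
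\begin{equation}
\det(\zeta-D+\tau S)=\prod_{\rm solutions}\big(\zeta-(1+\tau)p_1\big).
\label{char}
\end{equation}
The left side is a polynomial in $\tau$ and $a$, and the right side is holomorphic by properness. So (\ref{char}) holds throughout, with multiplicities.

As $E$ is simple, exactly one solution has the smallest $p_1$. It has multiplicity one, so it is analytic in $a$, and ${\cal E}=p_1$ by (\ref{reduce}). The optimal machine for $a$ satisfies $\sum_i a_i'(1-F_i)\ge{\cal E}(a')$ for all $a'$, with equality at $a'=a$. This gives (\ref{value}).

Formula (\ref{beta}) follows wherever $\prod_iP(a_i)$ and $\beta_T\prod_{j\in T}P(a_j)$ are nonzero. Both are analytic in $a$, so it is enough to check this at $a_i=1$. The equation
\[
z(z-1)y''-[(K+\delta-1)(z-1)+Mz]\,y'+K(M+\delta)\,y=0
\]
has terminating series solutions $P$ and $z^{K+\delta}Q$, with $p_1=K\delta/(\kappa+1)$. Their Wronskian is proportional to $z^{K+\delta-1}(z-1)^M$, which is (\ref{wr}). This is the smallest solution, because the constant vector has $H$-eigenvalue $K\delta$. The exponents at $z=1$ are $0$ and $M+1$, so $P(1)\ne0$ and $\beta_T=K!/P(1)\ne0$. Finally, $\phi$ is continuous in $a$. This proves (A). Constant $\beta_T$ gives the machine of Ref.~\cite{FMW}, with $F_i=1-K\delta/[M(N+d)]$.

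For (B) and (C) we need a Lee--Yang property of the type found by Suzuki and Fisher \cite{SF}. A polynomial is called stable if it does not vanish when all its variables have positive imaginary part. We identify $|T\rangle$ with $z^T=\prod_{j\in T}z_j$ and use three known facts.
\begin{itemize}
\item A linear operator on multiaffine polynomials maps stable polynomials to stable ones or to zero, if the image of $\prod_i(z_i+w_i)$ is stable \cite{BB}.
\item A quadratic form with nonnegative coefficients and exactly one positive eigenvalue is stable \cite{COSW}.
\item If the generating polynomial of a distribution on sets is stable, any two distinct elements are nonpositively correlated \cite{BBL}.
\end{itemize}
Consider, with real $h_i$ and $J_{ij}>0$,
\begin{equation}
H'=\sum_ih_i\hat n_i+\sum_{i<j}\big[V_{ij}\hat n_i\hat n_j-J_{ij}(b_i^\dagger b_j+b_j^\dagger b_i)\big],\qquad|V_{ij}|\le2J_{ij}.
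\label{class}
\end{equation}
The evolution for time $t\ge0$ under one pair term maps $(z_1+w_1)(z_2+w_2)$ to
\[
e^{-tV}z_1z_2+\cosh(tJ)(z_1w_2+z_2w_1)+\sinh(tJ)(z_1w_1+z_2w_2)+w_1w_2 .
\]
In the variables $z_1\pm z_2$, $w_1\pm w_2$, this form has two blocks, proportional to $\pm\left({e^{-tV}\atop e^{\pm tJ}}\ {e^{\pm tJ}\atop1}\right)$. For $|V|\le2J$ it has exactly one positive eigenvalue. The fields only rescale variables. By the Trotter formula and Hurwitz's theorem, $e^{-tH'}$ preserves stability, and
\[
G_t=\sum_{T,T'}\langle T|e^{-tH'}|T'\rangle\,z^Tw^{T'^c}
\]
is stable. Let $E_k$ be the lowest energy with $k$ particles. There are three consequences.

(i) The ground state of each sector is stable, being the normalized limit of $e^{-tH'}z^T$ as $t\to\infty$.

(ii) $E_k$ is convex in $k$. Indeed, $G_t$ at $z_i=z$, $w_i=1$ has only real roots, so its coefficients are log-concave. The $k$th coefficient is asymptotic to a positive multiple of $e^{-tE_k}$. This argument appears in Ref.~\cite{Wei}.

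(iii) The gap $\gamma$ inside the $K$-particle sector is at least $\Gamma/2$, where $\Gamma=E_{K+1}+E_{K-1}-2E_K$.

To prove (iii), add a uniform field so that $E_{K\pm1}=E_K+\Gamma/2$. By (ii), no other sector lies below this value. For fixed positive $z,z'$, give the pair $(T,T')$ the weight $\langle T|e^{-tH'}|T'\rangle z^Tz'^{T'}$, and let $Z$ be the total weight. Stability of $G_t$ implies that the events $i\in T$ and $j\in T'$ have nonnegative covariance for all $i,j$. These covariances sum to ${\rm Var}|T|=O(e^{-t\Gamma/2})$, so each is $O(e^{-t\Gamma/2})$. If $\gamma<\Gamma/2$, then
\[
Z=e^{-tE_K}\Big[\phi(z)\phi(z')+e^{-\gamma t}\sum_\chi\chi(z)\chi(z')+o(e^{-\gamma t})\Big],
\]
where $\phi$ is the ground state and $\chi$ runs over real orthonormal first excited states. At $z'=z$, the covariance for $j=i$ is
\[
z_i\partial_i\,z_i'\partial_i'\log Z=e^{-\gamma t}\Big[\sum_\chi\big(z_i\partial_i(\chi/\phi)\big)^2+o(1)\Big].
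\]
So every $\chi/\phi$ is constant, which is absurd. Imaginary-time correlations were used in Ref.~\cite{RT} to bound the gap in an external field.

We now prove (B) by comparing $\phi$ with amplitudes of BCS type. For $g>0$ and $\omega=\mu-g^2\ge0$, put
\[
gy_i={\textstyle\frac12}\big[\mu-a_i+\sqrt{(\mu-a_i)^2+4g^2a_i}\,\big],\qquad x_i=a_i/y_i .
\]
Then $a_i=\mu+gx_i-gy_i$ and $(x_i+g)(y_i-g)=\omega$. Hence $g\le y_i\le\mu/g$, and $y_i$ is a nonincreasing function of $x_i$.

Let $\langle\cdot\rangle$ be the average over $T$ with weight $\phi_T\prod_{j\in T}y_j/\sqrt{a_j}$. Write $X=\sum_{j\in T}x_j$, $Y=\sum_{i\notin T}y_i$ and $a(T)=\sum_{j\in T}a_j$. Pairing $H\phi=E\phi$ with the vector $\prod_{j\in T}y_j/\sqrt{a_j}$ gives the identity
\[
E=\kappa\langle a(T)\rangle-\langle XY\rangle .
\]
By (i), $c_{ij}=-{\rm Cov}(\hat n_i,\hat n_j)\ge0$ for $i\ne j$. As $|T|$ is fixed, $\sum_{i\ne j}c_{ij}=\pi_j(1-\pi_j)$ for each $j$, where $\pi_j=\langle\hat n_j\rangle$. Therefore
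\[
{\rm Cov}(X,Y)=\sum_{i\ne j}c_{ij}x_j(y_i-y_j).
\]
This is nonnegative, as one sees by combining the terms $ij$ and $ji$. It is also at most
\[
\sum_j\pi_jx_j(\mu/g-y_j)=(\mu/g)\langle X\rangle-\langle a(T)\rangle .
\]
Moreover $\langle a(T)\rangle-g\langle X\rangle=\mu K-g\sum_iy_i+g\langle Y\rangle$. With
\[
C_n=\mu(M-n)+(n+\delta)g^2-g\sum_iy_i ,
\]
the two bounds on the covariance give
\begin{eqnarray}
\langle Y\rangle=\kappa g\ &\Longrightarrow&\ E\le\kappa\,C_N,\label{up}\\
\langle Y\rangle+\mu/g=(\kappa+1)g\ &\Longrightarrow&\ E\ge(\kappa+1)\,C_{N+1}.\label{low}
\end{eqnarray}
The number $\mu-gy_i$ is the lower eigenvalue of $\left({\omega\atop-g\sqrt\omega}\ {-g\sqrt\omega\atop g^2+a_i}\right)$. Thus, for $\omega>0$ and $\lambda=g/\sqrt\omega$,
\begin{equation}
C_n=\omega(\delta\lambda^2-n)+\sum_i\min_{0\le f\le1}\Big[a_i(1-f)+\omega\big(\sqrt f-\lambda\sqrt{1-f}\big)^2\Big].
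\label{var}
\end{equation}
Replacing the bracket by its positive part does not change the minimum, since $f$ can be raised until a negative bracket vanishes.

Suppose first that $\nu(F)<N$. Fix $\lambda>0$ at which the expression in (\ref{nu}) is below $N$, so that in particular $\delta\lambda^2<N$. For any weights and any $\omega>0$, (\ref{var}) gives $C_N\le\sum_i a_i(1-F_i)$. As $\omega$ goes from $0$ to $\infty$, each $y_i/g$ goes from $1$ to $1+\lambda^{-2}$. So $\langle Y\rangle/g$ goes from $N<\kappa$ to $N(1+\lambda^{-2})>\kappa$, and (\ref{up}) applies at some $\omega$. We obtain
\[
{\cal E}(a)\le\frac\kappa{\kappa+1}\sum_ia_i(1-F_i)\quad\mbox{for all }a,
\]
which is the first assertion of (B). The case $\nu(F)=N$ follows by taking a limit, since $\nu(sF)\le s\nu(F)$ for $0<s<1$, as one sees by rescaling $\lambda$ by $\sqrt s$.

Suppose next that $F$ is achievable and $n=\nu(F)>N+1$. By continuity we may assume that all $F_i<1$. Let $\lambda$ be the minimizer in (\ref{nu}). It is positive, because the derivative at $\lambda=0$ is negative. Put $s_i=\sqrt{F_i}-\lambda\sqrt{1-F_i}$ and discard the copies with $s_i\le0$. The function being minimized is convex and differentiable, so this changes neither $\lambda$ nor $n$. At least $n$ copies remain, and we let $M$ denote their number. We have
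\[
\sum_is_i\sqrt{1-F_i}=\delta\lambda,\qquad\sum_is_i^2=n-\delta\lambda^2 .
\]
With $r_i=\sqrt{(1-F_i)/F_i}$, choose the positive weights $a_i=(1/r_i-\lambda)(\lambda+r_i)$, and fix $\mu=1+\lambda^2$. At $g=\lambda$ we have $\omega=1$, $y_i=\lambda+r_i$ and $x_i=1/r_i-\lambda$. The minima in (\ref{var}) are at $f=F_i$, so $C_n=\sum_i a_i(1-F_i)$. Also
\[
\frac12\frac{\partial C_n}{\partial g}=(n+\delta)\lambda-\sum_i\frac{a_i}{x_i+y_i}
=(n+\delta)\lambda-\sum_is_i\big[(1+\lambda^2)\sqrt{1-F_i}+\lambda s_i\big]=0 .
\]
Since $C_n$ is convex in $g^2$, it follows that $C_n\ge\sum_i a_i(1-F_i)$ for all $0<g\le\sqrt\mu$. The quantity $\langle Y\rangle+\mu/g-(\kappa+1)g$ is positive for small $g$ and equals $-\delta g$ at $g=\sqrt\mu$. So (\ref{low}) applies at some $g<\sqrt\mu$, where
\[
{\cal E}(a)\ge C_{N+1}=C_n+(n-N-1)(\mu-g^2)>\sum_ia_i(1-F_i).
\]
This contradiction proves (B).

The optimal symmetric machine has $\nu=N+(M-N)/(M+d)$, and $\nu-N$ comes arbitrarily close to both $0$ and $1$. Hence neither threshold in (B) can be improved by a fixed amount.

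The proof of (C) rests on a gap estimate. For $a_1\le\dots\le a_M$ and any real $\kappa\ge N+1$, the gap of $H$ in the $K$-particle sector satisfies
\begin{equation}
\gamma\ge a_K/(32M^5).
\label{gap}
\end{equation}
Let $\theta=1/(16M^5)$ and $I=\{i:a_i<\theta a_K\}$. We first show that a site $i\in I$ is empty with probability at most $4M^3\theta$ in the ground state with $k=K\pm1$ particles. Here $i\le K-1\le k$, and we may assume $k<M$.

Let a tilde denote the system with site $i$ removed and $\kappa$ unchanged. On its $k$-particle sector $\tilde D\ge a_K$, and (\ref{SD}) gives
\[
\tilde H\ge\delta\tilde D\ge\delta a_K,\qquad \tilde B^\dagger\tilde B\le M\tilde D\le M\tilde H ,
\]
where $\delta=\kappa-N\ge1$. From (ii) and $\tilde E_0=0$ we get $\tilde E_{k-1}\le(1-1/M)\tilde E_k$. Since $\kappa\le M\delta$, we also have $\kappa a_i\le M\theta\tilde E_k$. A trial state with site $i$ occupied now gives
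\[
E_k\le\kappa a_i+\tilde E_{k-1}\le(1-1/(2M))\tilde E_k .
\]
Write the normalized ground state as $\phi^0+b_i^\dagger\phi^1$, so that $(\tilde H-E_k)\phi^0=\sqrt{a_i}\,\tilde B^\dagger\phi^1$. For $\Theta=\langle\phi^0,\tilde H\phi^0\rangle$ this yields $\Theta/(2M)\le\sqrt{a_iM\Theta}$. Hence $\|\phi^0\|^2\le\Theta/a_K\le4M^3\theta$, as claimed.

The number of vacancies $\hat m=\sum_{i\in I}(1-\hat n_i)$ therefore has mean at most $1/(4M)$ in these two ground states. With $J=\theta a_K$, set
\[
H'=H-J\Big(\sum_{i\notin I}\hat n_i-K+|I|\Big)^2+JM\hat m .
\]
Up to a constant this has the form (\ref{class}), because $\sqrt{a_ia_j}\ge J$ for $i,j\notin I$. On the sector with $K+s$ particles, $H'-H=-J(s+\hat m)^2+JM\hat m$. This is nonnegative for $s=0$, and at most $-J+2MJ\hat m$ for $s=\pm1$. By (ii) for $H'$,
\[
2E_K\le2E_K'\le E'_{K+1}+E'_{K-1}\le E_{K+1}+E_{K-1}-J .
\]
Thus $\Gamma\ge J$ for $H$, and (iii) gives (\ref{gap}).

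The algorithm follows the smallest solution of (\ref{system}) from $\tau=0$ to $\tau=1/\kappa$. Continuation from weak coupling is a standard numerical method for such models \cite{FESG}. The point here is that (\ref{gap}) bounds its running time.

The function ${\cal E}$ is homogeneous of degree one and $1$-Lipschitz in each weight. After perturbing and rescaling, we may assume that the weights are integers $1\le a_1<\dots<a_M\le2^\ell$, with $\ell$ polynomially bounded, and that an error of $1$ is allowed. Below, ``poly'' means a polynomial in $M$, $\ell$ and $\log d$. Put $\rho_0=2^{-\ell}/(4M^2)$ and $\tau_0=0$. For $j\ge1$ put $\rho_j=\tau_j/(200M^8)$. Choose rational points $\tau_j$ of poly bits, ending at $1/\kappa$, with $\rho_j/4\le\tau_{j+1}-\tau_j\le\rho_j/2$ except that the last step may be shorter. There are $O(M^8(\ell+\log M))$ steps.

On the complex disc $|\tau-\tau_j|\le\rho_j$, the lowest eigenvalue of $H_j=D-\tau_jS$ stays isolated. For $j=0$, the gap is at least $1$ and $\|\tau S\|\le1/4$, so a circle of radius $1/2$ isolates it. For $j\ge1$, take the circle of radius $\tau_ja_K/(64M^5)$ about this eigenvalue, which is at most $Ma_K$. By (\ref{gap}) and (\ref{SD}), for $\zeta$ on the circle,
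\[
\|H_j(H_j-\zeta)^{-1}\|\le66M^6/\tau_j,\qquad\|H_j^{-1/2}SH_j^{-1/2}\|\le M^2 .
\]
The product of these bounds with $\rho_j$ is below $1/3$. So no eigenvalue crosses the circle, and the resolvent on it is bounded by $2^{\rm poly}$.

The $a_i$ are distinct integers, so this remains true when $e$ is replaced by any complex $e'$ with $\|e'-e\|\le\eta$, for a suitable $\eta=2^{-{\rm poly}}$. By (\ref{char}) and (\ref{proper}), the enclosed eigenvalue corresponds to one simple solution $v_j(\tau,e')$, holomorphic and bounded by $2^{\rm poly}$. For real $\tau$ and $e'=e$ it is the solution with the smallest $p_1$. In particular $v_j$ and $v_{j+1}$ agree at $\tau_{j+1}$, for $e'$ near $e$ and hence for all these $e'$.

We maintain a rational point $v^{(j)}$ which is {\em exactly} $v_j(\tau_j,e^{(j)})$, where $e^{(j)}=\Phi_{\tau_j}(v^{(j)})$ is within $\eta/2$ of $e$. We start from $P=\prod_{i\le K}(z-a_i)$ and $Q=W/P$. At step $j$ we compute the Taylor polynomial of degree $b$ of $v_j(\cdot,e^{(j)})$ at $\tau_j$. Each coefficient solves a linear system whose matrix is the invertible Jacobian at $v^{(j)}$ and whose right side is quadratic in the earlier coefficients. All denominators divide the $O(b)$th power of one integer with a polynomial number of bits, so the computation is exact and takes polynomial time.

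We evaluate this polynomial at $\tau_{j+1}$ and round to $b$ binary places to get $v^{(j+1)}$. By Cauchy's estimate the error is at most $2^{{\rm poly}-b}$, and hence $\|e^{(j+1)}-e^{(j)}\|\le2^{{\rm poly}-b}$. The identity $v_j(\tau_{j+1},\Phi_{\tau_{j+1}}(v))=v$ holds near the exact value by the inverse function theorem. By analyticity it holds on a ball of radius $2^{-{\rm poly}}$ about that value, so $v^{(j+1)}$ lies on the correct branch.

The changes in $e^{(j)}$ only add up. A large enough polynomial $b$ therefore keeps their sum below $\eta/2$ and, by Cauchy's estimate in $e'$, makes the final error in $p_1$ less than $1$. This computes ${\cal E}$.

The achievable set lies between the cubes $[0,1/d]^M$ and $[0,1]^M$. Its support function in a direction $c$ is $\sum_i(c_i)_+-{\cal E}(c_+)$, with ${\cal E}$ extended by continuity to zero weights. For a convex body with known inner and outer balls, weak membership reduces in polynomial time to approximate evaluation of the support function \cite{GLS}. This completes the proof of (C).

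In summary, the optimal $N$ to $M$ machine for arbitrary weights is given by (\ref{machine})--(\ref{beta}), and it needs no more machine states than the symmetric one. The achievable fidelities can be recognized in polynomial time, and the number of inputs they require is given to within one by (\ref{nu}). These results concern pure inputs and single-copy fidelities. They do not settle the trade-offs between joint fidelities considered in Ref.~\cite{K}, and we have not given an efficient quantum network for (\ref{machine}).

\end{document}
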